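\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\ba}{{\bar a}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\av}{\mathit{asyvar}}

\title{Sharp variance comparisons and efficient estimation for marginal structural models dependent on partial treatment history}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seya, Taguri and Ishii proposed partial stabilized weights (PSW) for marginal structural models (MSMs) that involve only the last $m$ of $K$ treatments. Their comparison of PSW with existing weights has two limitations: (i) it contains covariance terms of unknown sign, and (ii) it requires known weights and does not identify the best attainable variance. For (i), we find the best constants in the comparison. They depend on overlap at the last $m$ time points and not on $K$. The anticipated superiority of PSW is false, and can fail by an arbitrarily large factor. For (ii), we derive the semiparametric efficiency bound under the assumptions that justify PSW, for known, logistic and unrestricted treatment probabilities, and we construct an estimator that attains it. Its asymptotic variance never exceeds those of the three weighted estimators, and it can be smaller than the bound for the MSM alone by a factor exponential in $K-m$. The same variance is attained pointwise when $m$ is selected from the data.
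\end{abstract}

\section{Introduction}
Patients with a chronic disease often start and stop a drug as their condition changes. Inverse probability (IP) weighting of marginal structural models (MSMs) \cite{Robins} is the usual way to compare sustained treatment with no treatment in such data. The standard stabilized weights (SW) have a factor for each of the $K$ time points, so the variance can grow exponentially in $K$. If the MSM involves only the last $m$ treatments, one can hope to do better. The restricted stabilized weights (RSW) of \cite{HRMSM} and the partial stabilized weights (PSW) of Seya, Taguri and Ishii \cite{STI} have only $m$ factors. PSW are justified by an assumption, called (A7), that the potential outcomes are independent of the earlier treatments. Theorem 3 of \cite{STI} compares the three asymptotic variances, but leaves two problems open.

The first concerns the direction of the comparison. That theorem shows that PSW are best when two covariance terms vanish. Its authors expect that these terms will not reverse the ordering in practice, but they give no bound on them. In off-policy evaluation, \cite{LBB} showed that dropping importance weights can increase the variance, through covariances among rewards at different times. That mechanism is absent here, as there is only one outcome.

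The second concerns optimality and estimated weights. The comparison covers three estimators with known weights, and \cite{STI} leaves the construction of better estimators to future work. Efficiency theory is available for the MSM alone \cite{Robins}, for causal graphs \cite{RS}, and under a no-direct-effect assumption \cite{LSRR}. Recently, \cite{PS} treated conditional independences among observed variables. The tangent space under one Verma constraint was found in \cite{NGL}, along with an inclusion for several constraints. These results do not cover (A7). It imposes many equalities of distributions at once, ties the treatment probabilities to the outcome law, and also restricts outcomes that are never observed.

For the first problem, we replace the covariance terms by sharp constants and show that the ordering can be reversed by any factor (Theorem \ref{th:sharp}). For the second, we determine the efficiency bound (Theorem \ref{th:bound}) and attain it with known or estimated weights (Theorem \ref{th:est}). The resulting estimator is at least as efficient as SW, RSW and PSW, whatever the covariance terms are. The main difficulty is the lower bound, which needs submodels satisfying infinitely many restrictions exactly.

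Section \ref{sec:data} fixes notation. Section \ref{sec:review} reviews the three weights and derives observable consequences of the assumptions. Section \ref{sec:prop} states our results, Section \ref{sec:ex} gives examples, and Section \ref{sec:end} discusses limitations. All proofs are in the appendices.

\section{The data structure and estimand}\label{sec:data}
The data are $n$ independent copies of
\[
O=(L(0),A(0),\ldots,L(K-1),A(K-1),Y)\sim P,
\]
with Euclidean covariates $L(k)$, treatments $A(k)\in\{0,1\}$ and outcome $Y\in\mathbb R$. An overbar denotes a history, which is empty at time $-1$ and runs to $K-1$ if no time is shown. Put
\[
H_k=(\bar L(k),\bar A(k-1)),\qquad e_k=P[A(k)=1\mid H_k],\qquad \pi_k=e_k^{A(k)}(1-e_k)^{1-A(k)}.
\]
Every law considered has $\pi_k$ bounded away from zero and $\E Y^2<\infty$. With potential outcomes $Y^\ba$, the estimand is $\theta=\E[Y^{1_K}]-\E[Y^{0_K}]$. We assume the identifiability conditions (A1)--(A3) of Appendix \ref{app:id}. Two further assumptions are indexed by $1\le m\le K$ and $0\le s\le K-1$:
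\begin{itemize}
\item[\textbf{(M)}] $\E[Y^\ba]$ depends only on the last $m$ entries of $\ba$.
\item[\textbf{(A7)}] $Y^\ba\perp\bar A(s-1)$ for every $\ba$.
\end{itemize}
The setting of \cite{STI} is $s=K-m$, and $s=0$ gives the MSM alone.

We consider three treatment models:
\begin{itemize}
\item[\textbf{(T1)}] The $e_k$ are known.
\item[\textbf{(T2)}] $e_k=\operatorname{expit}\{\alpha^Tx_k(H_k)\}$, with known bounded $x_k$ and nonsingular information for $\alpha$.
\item[\textbf{(T3)}] The $e_k$ are unrestricted.
\end{itemize}
Let $\T_{\ge t}$ be the closed span in $L^2(P)$ of the functions $\{A(k)-e_k\}g(H_k)$ with $k\ge t$, and let $\T=\T_{\ge0}$. The space $\Sc$ of treatment scores is $\{0\}$ under (T1), the span of the score $S$ for $\alpha$ under (T2), and $\T$ under (T3). Its orthogonal complement in $\T$ is written $\T\ominus\Sc$.

\section{Review of IP-weighted estimation with partial treatment history}\label{sec:review}
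\subsection{The three IP-weighted estimators}
Split $\bar A=(U,B)$, where $B$ consists of the last $m$ treatments, and let $G=\prod_{k\ge K-m}\pi_k$. With $f$ denoting probability mass functions, the weights are
\[
W_{sw}=\frac{f[U,B]}{\prod_{k=0}^{K-1}\pi_k},\qquad W_{rsw}=\frac{f[B]}{G},\qquad W_{psw}=\frac{f[B\mid U]}{G}.
\]
The estimator $\hat\theta_w$ is the difference between the $W_w$-weighted means of $Y$ on $\{B=1_m\}$ and on $\{B=0_m\}$. Suppose that these means converge to $\mu_{1_m}=\E[Y^{1_K}]$ and $\mu_{0_m}=\E[Y^{0_K}]$, as they do under (M) and (A7) with $s=K-m$. With known weights, the asymptotic variance is
\begin{equation}\label{eq:av}
\av_w=\sum_{b\in\{0_m,1_m\}}\frac{\E[I(B=b)W_w^2(Y-\mu_b)^2]}{P[B=b]^2}.
\end{equation}
Theorem 3 of \cite{STI} states that
\[
\av_{sw}=\{1+\mathbb V[W_{sw}/W_{psw}]\}\av_{psw}+c_1,
\]
and gives a similar identity for RSW with a term $c_2$. Both $c_1$ and $c_2$ are sums of covariances.

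\subsection{The link between the assumptions and the observed data}
For $t\le k\le K$, define
\[
w^k_{\ba,t}=\frac{I\{\bar A(k-1)=\ba(k-1)\}}{\prod_{t\le j<k}\pi_j},\qquad w_{\ba,t}=w^K_{\ba,t},\qquad p_{\ba,t}=P[\bar A(t-1)=\ba(t-1)].
\]
Let $F_{\ba,t}$ be the distribution whose integrals are $F_{\ba,t}\phi=\E[w_{\ba,t}\phi(Y)]/p_{\ba,t}$. We abbreviate $F_{\ba,0}$ to $F_\ba$ and write $F_\ba y$ for its mean. Let $P^\ba$ be the law with density $w_{\ba,0}$ with respect to $P$. Appendix \ref{app:l1} proves the following standard identification result.

\begin{lemma}\label{lem:id}
Under (A1)--(A3), $F_{\ba,t}$ is the law of $Y^\ba$ given $\bar A(t-1)=\ba(t-1)$. Hence (A7) and (M) imply, respectively,
\begin{itemize}
\item[\textup{\textbf{(R1)}}] $F_{\ba,t}=F_\ba$ for all $\ba$ and $1\le t\le s$;
\item[\textup{\textbf{(R2)}}] $F_\ba y=F_{\ba'}y$ whenever $\ba$ and $\ba'$ share their last $m$ entries.
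\end{itemize}
\end{lemma}

Within a given treatment model, let $\M_{m,s}$ consist of the laws satisfying (R1) and (R2). Let $\M^*_{m,s}\subseteq\M_{m,s}$ consist of the laws that arise from potential outcomes satisfying (A1)--(A3), (M) and (A7). The inclusion can be strict (Section \ref{sec:ex}). We prove upper bounds on the larger model and lower bounds on both.

A \emph{submodel} is a path $P_\tau$ through $P$ that is differentiable in quadratic mean at $\tau=0$, has $\pi_k$ uniformly bounded away from zero, and satisfies $\E_\tau Y^2\to\E Y^2$. For bounded $\phi$ or $\phi(y)=y$, put $Q_k=\E^\ba[\phi(Y)\mid\bar L(k)]$ and $Q_K=\phi(Y)$, and define
\begin{equation}\label{eq:D}
\psi_{\ba,t}\phi=w^t_{\ba,t}Q_t+\sum_{k=t}^{K-1}w^{k+1}_{\ba,t}(Q_{k+1}-Q_k),\qquad
D_{\ba,t}\phi=\frac{\psi_{\ba,t}\phi-w^t_{\ba,t}F_{\ba,t}\phi}{p_{\ba,t}}.
\end{equation}
This is the usual influence function of the g-formula \cite{Robins,BR,vdLR}, applied within $\{\bar A(t-1)=\ba(t-1)\}$. That is, along a submodel with score $h$, the derivative of $F_{\ba,t}\phi$ is $\E[hD_{\ba,t}\phi]$.

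\section{The proposed methodology}\label{sec:prop}
We first settle the comparison of the three weights. We then give the efficiency bound, an estimator attaining it, and a rule for selecting $m$ and $s$.

\subsection{Sharp comparison of the existing IP-weights}
Appendix \ref{app:t1} contains the proof of our first theorem.

\begin{theorem}\label{th:sharp}
Let $1\le m<K$, $s=K-m$, $0<\epsilon<1/2$ and $\kappa=\{(1-\epsilon)/\epsilon\}^m$.
\begin{itemize}
\item[(i)] If $P\in\M_{m,s}$ and $\epsilon\le e_k\le1-\epsilon$ for $k\ge s$, then
\[
\av_{psw}\le\frac{(1+\kappa)^2}{4\kappa}\,\av_{sw},\qquad \av_{psw}\le\kappa^2\,\av_{rsw}.
\]
For every $K$, $m$ and $\epsilon$, both constants are best possible, even under (M) and (A7).
\item[(ii)] For $K=2$, the ratio $\av_{psw}/\max(\av_{sw},\av_{rsw})$ is unbounded over laws under which $Y$ is independent of $(\bar L,\bar A)$.
\item[(iii)] Let $K=2$ and estimate the weights by saturated models. The ratio of the asymptotic variance of $\hat\theta_{psw}$ to that of $\hat\theta_{sw}$ is unbounded over laws satisfying (M), (A7), $c_1=0$ and $\epsilon\le e_k\le1-\epsilon$ for all $k$.
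\end{itemize}
\end{theorem}

By (i), the possible loss from using known PSW does not grow with $K$. The laws used for (ii) satisfy even the structural assumptions (A8)--(A10) in Theorem 4 of \cite{STI}. By (iii), once the weights are estimated, neither $c_1=0$ nor good overlap limits the loss.

\subsection{The semiparametric efficiency bound}
Let $\N_{m,s}$ be the closed span in $L^2(P)$ of the following functions:
\begin{itemize}
\item[(a)] $D_{\ba,t}\phi-D_{\ba,0}\phi$, for all $\ba$, $1\le t\le s$ and bounded $\phi$;
\item[(b)] $D_{\ba,0}y-D_{\ba',0}y$, for $\ba$ and $\ba'$ as in (R2);
\item[(c)] the elements of $\T\ominus\Sc$.
\end{itemize}
Let $\varphi_{m,s}$ be the residual of $D_\theta=D_{1_K,0}y-D_{0_K,0}y$ after projection onto $\N_{m,s}$, and put
\[
V_{m,s}=\E[\varphi_{m,s}^2]=\min_{g\in\N_{m,s}}\E[(D_\theta-g)^2].
\]
The next conditions are used only for the lower bound.
\begin{itemize}
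\item[\textbf{(B1)}] For each $\ba$, $F_\ba$ is almost surely absolutely continuous with respect to the law of $Y$ given $\bar L$ and $\bar A=\ba$.
\item[\textbf{(B2)}] For each $k<s$ and each value of $\bar A(k-1)$, $e_k$ is not almost surely a function of $\bar L(k-1)$.
\item[\textbf{(B3)}] $P$ arises from potential outcomes that satisfy (A1)--(A3), (A7) and, for some $\eta>0$,
\[
P[Y^\ba\in\cdot\mid\bar L(s-1),\bar A(s-1)]\ge\eta F_\ba\quad\text{for all }\ba.
\]
\end{itemize}
Condition (B1) holds if $Y$ has an everywhere positive conditional density. Condition (B2) says that each early treatment responds to the current covariates. Under the structural model of \cite{STI} with (A8)--(A10), condition (B3) holds with $\eta=1$, by equation (C.6.4) there. Appendix \ref{app:t2} proves the following theorem.

\begin{theorem}\label{th:bound}
Let $P\in\M_{m,s}$, under any of (T1)--(T3).
\begin{itemize}
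\item[(i)] Assume (B1) and (B2); under (T1), (B1) suffices. The scores of submodels of $\M_{m,s}$ at $P$ are exactly the mean-zero elements of $\N_{m,s}^\perp$. Thus $\varphi_{m,s}$ is the efficient influence function for $\theta$, and $V_{m,s}$ is the efficiency bound.
\item[(ii)] Under (B1)--(B3), the same statements hold for $\M^*_{m,s}$.
\item[(iii)] With no condition on $P$, there are laws $P_\eta\in\M_{m,s}$ satisfying (B1) such that $P_\eta\to P$ in total variation and $V_{m,s}(P_\eta)\to V_{m,s}(P)$ as $\eta\to0$. They satisfy (B2) under (T3), or whenever $P$ does. They satisfy (B3) if $P\in\M^*_{m,s}$.
\end{itemize}
\end{theorem}

In (i) and (ii), the convolution theorem \cite[Theorem 25.20]{vdV} shows that no regular estimator has asymptotic variance below $V_{m,s}$. Statement (ii) means that the part of (A7) that goes beyond (R1) carries no further information. Statement (iii) extends the bound by approximation, in the spirit of \cite{Cham}. Under (T3), for example, it applies at \emph{every} law of either model to any regular estimator whose asymptotic variance is continuous along $P_\eta$.

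\subsection{An estimator attaining the bound}
Write $\Pn$ for the sample mean. Under (T1) or (T2), put
\[
\hat F_{\ba,t}\phi=\Pn[\hat w_{\ba,t}\phi(Y)]/\Pn\hat w_{\ba,t},
\]
using the known $e_k$ or their maximum likelihood estimates. No outcome regression is needed in these two cases. Under (T3), put $\hat F_{\ba,t}\phi=\Pn[\hat\psi_{\ba,t}\phi]/\Pn w^t_{\ba,t}$, where $e_k$ and $Q_k$ in \eqref{eq:D} are cross-fitted over a fixed number of equal folds \cite{DML}.

Let $\hat d_0=\hat F_{1_K,0}y-\hat F_{0_K,0}y$. List the following contrasts in a fixed order as $\hat d_1,\hat d_2,\ldots$, padding with zeros if the list is finite:
\begin{itemize}
\item[(a)] $\hat F_{\ba,t}\phi-\hat F_{\ba,0}\phi$, for all $\ba$, $1\le t\le s$ and $\phi(y)=I(y\le r)$ with $r$ rational;
\item[(b)] $\hat F_{\ba,0}y-\hat F_{\ba',0}y$, for $\ba$ and $\ba'$ as in (R2);
\item[(c)] under (T1) or (T2), $\Pn[\{A(k)-\hat e_k\}I(H_k\le r)]$, for all $k$ and rational vectors $r$.
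\end{itemize}
Let $\hat D_j$ be the plug-in estimate of the influence function $D_j$ of $\hat d_j$, which is written out in Appendix \ref{app:t3}. Take $J\to\infty$ with $J=n^{o(1)}$, and define
\[
\hat\beta=\arg\min_{\beta\in\mathbb R^J}\Big\{\Pn\Big(\hat D_0-\sum_{j=1}^J\beta_j\hat D_j\Big)^2+\frac{|\beta|^2}{J}\Big\},\qquad
\hat\theta_{m,s}=\hat d_0-\sum_{j=1}^J\hat\beta_j\hat d_j.
\]
The variance estimate is $\hat V_{m,s}=\Pn(\hat D_0-\sum_j\hat\beta_j\hat D_j)^2$. This construction is a regularized generalized method of moments \cite{Hansen,CF}. Under (T3) only, we need a product-rate condition:
\begin{itemize}
\item[\textbf{(B4)}] The $\hat e_k$ are bounded away from 0 and 1. For some $\gamma_1,\gamma_2>0$ with $\gamma_1+\gamma_2>1/2$,
\[
\|\hat e_k-e_k\|_{L^2(P)}=O_p(n^{-\gamma_1}),\qquad \max\|\hat Q_k-Q_k\|_{L^2(P^\ba)}=O_p(n^{-\gamma_2}),
\]
where the maximum is over the regressions used.
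\end{itemize}
The next theorem is proved in Appendix \ref{app:t3}. It does not require (B1)--(B3).

\begin{theorem}\label{th:est}
Let $P\in\M_{m,s}$ and $\E Y^4<\infty$. Under (T3), assume (B4).
\begin{itemize}
\item[(i)] $\sqrt n(\hat\theta_{m,s}-\theta)=\sqrt n\,\Pn\varphi_{m,s}+o_p(1)$ and $\hat V_{m,s}\to_pV_{m,s}$. In particular, $\hat\theta_{m,s}$ is regular with asymptotic variance $V_{m,s}$.
\item[(ii)] If $s\ge K-m$, then under each of (T1)--(T3),
\[
V_{m,s}\le\min(\av_{sw},\av_{rsw},\av_{psw}).
\]
Under (T2), $V_{m,s}$ is also at most the asymptotic variance of each $\hat\theta_w$ computed with maximum likelihood denominators and any numerators that converge to positive limits. The comparisons with SW hold for every $s$.
\end{itemize}
\end{theorem}

\subsection{Selecting partial treatment history}
Let $m_0$ be the smallest $m$ for which (R2) holds, and $s_0$ the largest $s$ for which (R1) holds. Both exist, since $m=K$ and $s=0$ impose nothing. As in consistent moment selection \cite{Andrews}, we estimate them by thresholding. Let $\hat m$ be the smallest $m$ whose contrasts of type (b) are all at most $n^{-1/4}$ in absolute value. Let $\hat s$ be the largest $s$ whose first $J$ contrasts of type (a) have this property. The proof of the following corollary is in Appendix \ref{app:cor}.

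\begin{corollary}\label{cor:sel}
Assume (A1)--(A3), $\E Y^4<\infty$, a correct treatment model and, under (T3), condition (B4). Then $P[(\hat m,\hat s)=(m_0,s_0)]\to1$ and
\[
\sqrt n(\hat\theta_{\hat m,\hat s}-\theta)\to_dN(0,V_{m_0,s_0}),\qquad V_{m_0,s_0}=\min\{V_{m,s}:P\in\M_{m,s}\}.
\]
\end{corollary}

Neither (A7) nor the non-cancellation assumption (A4) of \cite{STI} is needed. The conclusion is pointwise in $P$, and we do not claim uniform validity after selection; see \cite{LP}.

\section{Analytical examples}\label{sec:ex}
The bound has a closed form at laws where the covariates do not predict the outcome, as shown in Appendix \ref{app:cor}.

\begin{corollary}\label{cor:form}
Let $P\in\M_{m,s}$ satisfy $Y\perp\bar L\mid\bar A$, with $\sigma_\ba^2=\mathbb V[Y\mid\bar A=\ba]>0$. Let $\iota_\ba$ be the squared $L^2(P)$ norm of the projection of $I(\bar A=\ba)$ onto the span of $w_{\ba,0},\ldots,w_{\ba,s}$. Under each treatment model,
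\[
V_{m,s}=\sum_{b\in\{0_m,1_m\}}\Big(\sum_{u\in\{0,1\}^{K-m}}\iota_{(u,b)}/\sigma^2_{(u,b)}\Big)^{-1}.
\]
\end{corollary}

In the three examples below, $Y$ is standard normal and independent of $(\bar L,\bar A)$.

\paragraph{Gain over the MSM bound.} Let the $L(k)$ be fair coins independent of the past, and let $A(k)=L(k)$ with probability $1-\epsilon$. Then
\[
V_{m,0}=2^{m+1}\{4\epsilon(1-\epsilon)\}^{-K},\qquad V_{m,K-m}\le2^{m+1}\{4\epsilon(1-\epsilon)\}^{-m},
\]
where the inequality uses only $w_{\ba,K-m}$. An estimator that is efficient for the MSM alone can therefore lose a factor exponential in $K-m$.

\paragraph{Gain over all three weights.} In the example for Theorem \ref{th:sharp}(ii), all three $\av_w$ diverge as its parameter $\eta$ tends to zero. The $\iota_{(0,b)}$ do not depend on $\eta$, so $V_{1,1}$ stays bounded.

\paragraph{Condition (B2) cannot be dropped from Theorem \ref{th:bound}(ii).} Take $K=3$, $m=1$, $s=2$ and (T1), with a nondegenerate binary function $Z$ of $L(0)$. Let $A(0)$ be a fair coin. Let $A(1)$ be a fair coin if $A(0)=1$, and otherwise let $e_1$ be a nonconstant function of $Z$. Let $e_2$ also be a nonconstant function of $Z$.

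For this design, (A2) gives $Y^\ba\perp\bar A\mid Z$, and (A7) then forces $Y^\ba\perp Z$. So the unweighted difference of means is regular on $\M^*_{1,2}$, with variance $\sum_bP[A(2)=b]^{-1}$ at our law. When $a(0)=1$, each $w_{\ba,t}$ with $t\le2$ is proportional to $I(\bar A=\ba)/\pi_2$, which gives $\iota_\ba<P[\bar A=\ba]$. Hence $V_{1,2}$ is strictly larger than this variance.

\section{Concluding remarks}\label{sec:end}
The assumptions behind PSW do allow a guaranteed improvement over SW and RSW, but PSW do not provide it. Theorem \ref{th:sharp} quantifies how far they can fall short. Theorems \ref{th:bound} and \ref{th:est} identify the optimal variance and attain it.

Our efficiency results concern fixed $K$ and bounded weights. They do not determine the bound on $\M^*_{m,s}$ under (T1) or (T2) when (B2) fails, although the dominance in Theorem \ref{th:est} still holds there. We report no simulations. The estimator uses contrasts for individual treatment histories, so a large $K$ may require a large sample. Finite-sample choices of $J$ and of the order of the contrasts need further study.

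\begin{thebibliography}{99}
\bibitem{Robins} Robins JM. Marginal structural models versus structural nested models as tools for causal inference. In: Statistical Models in Epidemiology, the Environment, and Clinical Trials. Springer; 2000. p. 95--133.
\bibitem{HRMSM} Neugebauer R, van der Laan MJ, Joffe MM, Tager IB. Causal inference in longitudinal studies with history-restricted marginal structural models. Electron J Stat. 2007;1:119--154.
\bibitem{STI} Seya N, Taguri M, Ishii T. Estimation of time-varying treatment effects using marginal structural models dependent on partial treatment history. arXiv:2412.08042.
\bibitem{LBB} Liu Y, Bacon PL, Brunskill E. Understanding the curse of horizon in off-policy evaluation via conditional importance sampling. ICML; 2020. arXiv:1910.06508.
\bibitem{RS} Rotnitzky A, Smucler E. Efficient adjustment sets for population average treatment effect estimation in non-parametric causal graphical models. arXiv:1912.00306.
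\bibitem{LSRR} Liu L, Shahn Z, Robins JM, Rotnitzky A. Efficient estimation of optimal regimes under a no direct effect assumption. J Am Stat Assoc. 2021;116:224--239.
\bibitem{PS} Phung T, Shpitser I. A characterization of the orthocomplement of the tangent space of semiparametric Markov models. arXiv:2607.23439.
\bibitem{NGL} Nabi R, Guo A, Liu L. Toward a semiparametric efficiency theory under equality constraints in nested Markov models. arXiv:2608.24602.
\bibitem{BR} Bang H, Robins JM. Doubly robust estimation in missing data and causal inference models. Biometrics. 2005;61:962--973.
\bibitem{vdLR} van der Laan MJ, Robins JM. Unified Methods for Censored Longitudinal Data and Causality. Springer; 2003.
\bibitem{vdV} van der Vaart AW. Asymptotic Statistics. Cambridge University Press; 1998.
\bibitem{Cham} Chamberlain G. Asymptotic efficiency in estimation with conditional moment restrictions. J Econometrics. 1987;34:305--334.
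\bibitem{DML} Chernozhukov V, et al. Double/debiased machine learning for treatment and structural parameters. Econom J. 2018;21:C1--C68.
\bibitem{Hansen} Hansen LP. Large sample properties of generalized method of moments estimators. Econometrica. 1982;50:1029--1054.
\bibitem{CF} Carrasco M, Florens JP. Generalization of GMM to a continuum of moment conditions. Econometric Theory. 2000;16:797--834.
\bibitem{Andrews} Andrews DWK. Consistent moment selection procedures for generalized method of moments estimation. Econometrica. 1999;67:543--564.
\bibitem{LP} Leeb H, P\"otscher BM. Model selection and inference: facts and fiction. Econometric Theory. 2005;21:21--59.
\bibitem{LY} Le Cam L, Yang GL. On the preservation of local asymptotic normality under information loss. Ann Stat. 1988;16:483--520.
\bibitem{RRB} Rotnitzky A, Robins J, Babino L. On the multiply robust estimation of the mean of the g-functional. arXiv:1705.08582.
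\end{thebibliography}

\appendix
\numberwithin{equation}{section}

\section{Identifiability assumptions}\label{app:id}
The following are required for every $\ba\in\{0,1\}^K$ and $0\le k<K$.
\begin{itemize}
\item[\textbf{(A1)}] Consistency: $Y=Y^\ba$ on $\{\bar A=\ba\}$.
\item[\textbf{(A2)}] Sequential exchangeability: $Y^\ba\perp A(k)\mid H_k$.
\item[\textbf{(A3)}] Positivity: $0<e_k<1$ almost surely.
\end{itemize}

\section{Preparation of proofs}
\subsection{Proof of Lemma \ref{lem:id} and a converse construction}\label{app:l1}
By (A2), $\E[I\{A(k)=a(k)\}/\pi_k\mid H_k,Y^\ba]=1$. Use (A1), and then this identity for $k=K-1,\ldots,t$, to obtain
\[
\E[w_{\ba,t}\phi(Y)]=\E[I\{\bar A(t-1)=\ba(t-1)\}\phi(Y^\ba)].
\]
This proves the lemma. The argument also works with $\phi$ depending on $\bar L(t-1)$.

Conversely, any observed law with positivity admits the following \emph{canonical} potential outcomes. Set $Y^\ba=Y$ if $\bar A=\ba$. Otherwise, let $k$ be the first time with $A(k)\ne a(k)$, and draw $Y^\ba$ from $P^\ba[Y\in\cdot\mid\bar L(k)]$ using independent randomness.

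By backward induction, on $\{\bar A(k-1)=\ba(k-1)\}$ the law of $Y^\ba$ given $(H_k,A(k))$ is $P^\ba[Y\in\cdot\mid\bar L(k)]$ for both values of $A(k)$. Off that event it is a function of $H_k$ by construction. Thus (A1) and (A2) hold.

\subsection{Stability of (A7)}
\begin{lemma}\label{lem:open}
Let $P$ satisfy (B2) and (B3). The following holds for all sufficiently small $\delta>0$. Let $P'$ satisfy (R1). Suppose that each of these kernels has a density in $[1-\delta,1+\delta]$ with respect to its counterpart under $P$:
\begin{itemize}
\item the laws of $L(k)$ and of $A(k)$ given their pasts, for $k<s$;
\item the law of $Y$ given $\bar L(s-1)$ under $P'^{\ba}$, for each $\ba$.
\end{itemize}
Then $P'$ arises from potential outcomes satisfying (A1)--(A3) and (A7).
\end{lemma}

\begin{proof}
The assumptions concern one regime at a time, so we can fix $\ba$ and draw the different $Y^\ba$ independently given $O$. Put $U=\bar A(s-1)$, $u=\ba(s-1)$, $X=(\bar L(s-1),U)$ and $F=F_\ba(P)$. Constants $C$ depend only on $P$.

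Call a law of $(X,\tilde Y)$ an \emph{extension} of $P'$ if it has three properties:
\begin{itemize}
\item its $X$-marginal is $P'_X$;
\item on $\{U=u\}$, the law of $\tilde Y$ given $X$ is $P'^{\ba}[Y\in\cdot\mid\bar L(s-1)]$;
\item for $k<s$, $A(k)$ has conditional mean $e'_k$ given $(H_k,\tilde Y)$.
\end{itemize}
The last property is linear in the law. It suffices to find an extension with $\tilde Y\perp U$. We can then draw $Y^\ba$ from its conditional law given $X$ on $\{U\ne u\}$, and use the canonical construction on $\{U=u\}$.

\emph{An approximately independent extension.} Let $\Lambda$ be the law of $(X,Y^\ba)$ in (B3), and put $d\Lambda^\circ=\prod_{k<s}(\pi'_k/\pi_k)\,d\Lambda$. By (A2), this is a probability law with the third property. Let $M^\circ$ be the law of $(X,\tilde YI(U=u))$ under $\Lambda^\circ$. Let $M'$ be the law of this pair prescribed by the first two properties. Then $|dM'/dM^\circ-1|\le\delta_1$, where $\delta_1=(1+\delta)^{s+1}-1$. Hence
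\[
\tilde M=\{M'-(1-\delta_1)M^\circ\}/\delta_1
\]
is a probability law with treatment probabilities $e'_k$, and $\tilde M\le2M^\circ$.

Apply the canonical construction to $\tilde M$, with $s$ time points, to obtain a law $\tilde\Lambda$ of $(X,\tilde Y)$. By Lemma \ref{lem:id}, its $\tilde Y$-marginal is at most $2F$. Therefore $\Lambda'=(1-\delta_1)\Lambda^\circ+\delta_1\tilde\Lambda$ is an extension of $P'$. For small $\delta$, (B3) and (A7) under $\Lambda$ give
\begin{equation}\label{eq:slack}
\Lambda'\ge\tfrac\eta2P'_X\otimes F,\qquad
\big|\Lambda'(U=u',dy)-P'[U=u']F(dy)\big|\le C\delta F(dy)\quad\text{for all }u'.
\end{equation}

\emph{Exact independence.} A node $\nu$ is a treatment history of length $k<s$. Let $I_\nu=I\{\bar A(k-1)=\nu\}$ and define
\[
g_\nu=I_\nu\{A(k)-\E'[A(k)\mid\bar A(k-1)]\},\qquad
r_\nu=I_\nu\{e'_k-\E'[e'_k\mid\bar L(k-1),\bar A(k-1)]\}.
\]
The $g_\nu$ span the mean-zero functions of $U$. So $\tilde Y\perp U$ exactly when the signed measures $\Delta_\nu(dy)=\E_{\Lambda'}[g_\nu I(\tilde Y\in dy)]$ all vanish. Each has total mass zero, and $|\Delta_\nu|\le C\delta F$ by \eqref{eq:slack}. If $\nu$ is an initial segment of $u$, then $\Delta_\nu=0$ by (R1) and Lemma \ref{lem:id}.

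The entry $\E'[g_\nu r_\mu]$ is zero unless $\mu$ is an initial segment of $\nu$. The diagonal entries equal $\E'[r_\nu^2]$, which are bounded below for small $\delta$ by (B2). Thus the triangular system
\[
\sum_\mu\E'[g_\nu r_\mu]\,\sigma_\mu=\Delta_\nu
\]
has a solution in signed measures of total mass zero, with $|\sigma_\mu|\le C\delta F$. Moreover, $\sigma_\mu=0$ whenever $\mu$ is an initial segment of $u$. Put
\[
\Lambda''=\Lambda'-\sum_\mu(r_\mu P'_X)\otimes\sigma_\mu .
\]
This is nonnegative for small $\delta$, by \eqref{eq:slack}. It has $X$-marginal $P'_X$ and agrees with $\Lambda'$ on $\{U=u\}$. It retains the third property, because each $r_\mu$ is orthogonal to all functions $\{A(k)-e_k'\}g(H_k)$ under $P'$. So $\Lambda''$ is an extension, and under it $\tilde Y\perp U$.
\end{proof}

\section{Proofs}
\subsection{Proof of Theorem \ref{th:sharp}}\label{app:t1}
\emph{The inequalities in (i).} Fix $\ba=(u,b)$ and put $R=f[u]/\prod_{k<s}\pi_k$. Let $\tilde\E$ denote expectation under the law with density $w_{\ba,s}/f[u]$ with respect to $P$. By (R1),
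\[
\tilde\E[R\phi(Y)]=F_\ba\phi=F_{\ba,s}\phi=\tilde\E[\phi(Y)]
\]
for all bounded $\phi$. Hence $\tilde\E[R\mid Y]=1$.

Put $\rho=f[b\mid u]/f[b]$. The contributions of $\{\bar A=\ba\}$ to \eqref{eq:av} for RSW, PSW and SW are, respectively,
\[
f[u]\,\tilde\E\frac{(Y-\mu_b)^2}{G},\qquad f[u]\rho^2\,\tilde\E\frac{(Y-\mu_b)^2}{G},\qquad f[u]\rho^2\,\tilde\E\frac{R^2(Y-\mu_b)^2}{G}.
\]
The quantities $G$, $f[b\mid u]$ and $f[b]$ all lie in $[\epsilon^m,(1-\epsilon)^m]$. Thus $\rho\le\kappa$, which proves the second inequality. The Kantorovich and Cauchy--Schwarz inequalities give
\[
\tilde\E[G\mid Y]\,\tilde\E[1/G\mid Y]\le\frac{(1+\kappa)^2}{4\kappa},\qquad
1\le\tilde\E[G\mid Y]\,\tilde\E[R^2/G\mid Y].
\]
Combine these, multiply by $(Y-\mu_b)^2$, integrate, and sum over $\ba$ to obtain the first inequality.

\emph{Sharpness.} In the examples, $N$ is an independent standard normal variable and unspecified covariates are constant. Let $Y^\ba=I(\ba=1_K)N$. Then (M) and (A7) hold, and only $\ba=1_K$ contributes to the variances.

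For SW, let $L(0)=Z\in\{0,1\}$ with $P[Z=1]=\kappa/(1+\kappa)$. Take $e_0=1/(2\kappa)$ if $Z=1$ and $e_0=1/2$ otherwise. Take $e_k=1/2$ for $0<k<s$. For $k\ge s$, take $e_k=1-\epsilon$ if $Z=1$ and $e_k=\epsilon$ otherwise. Under $\tilde\E$, $G$ takes its two extreme values with equal probability, independently of $Y$, and $R$ is proportional to $G$. Both inequalities above are then equalities.

For RSW, let $P[U=1_s]=\delta$. For $k\ge s$, take $e_k=1-\epsilon$ if $U=1_s$ and $e_k=\epsilon$ otherwise. Then $\rho\to\kappa$ as $\delta\to0$.

\emph{Statement (ii).} Let $Y^\ba=N$, $L(0)=Z\sim\mathrm{Bernoulli}(\delta)$ with $\delta<1/2$, and $L(1)=A(0)$. Take
\[
e_0=\begin{cases}1/2,&Z=1,\\ \delta/(2-2\delta),&Z=0,\end{cases}\qquad
e_1=\begin{cases}\delta,&A(0)=0,\\ 1/2,&A(0)=1,\ Z=0,\\ \eta,&A(0)=1,\ Z=1.\end{cases}
\]
The event $\{Z=1,\bar A=(1,1)\}$ contributes $\delta/(2\eta)$ to $\av_{rsw}$. On this event $R=2\delta$, and $\rho\to1/\{\delta(5-4\delta)\}$ as $\eta\to0$. All other contributions to the three variances stay bounded. Hence
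\[
\frac{\av_{psw}}{\av_{sw}}\to\frac1{4\delta^2},\qquad \frac{\av_{psw}}{\av_{rsw}}\to\frac1{\delta^2(5-4\delta)^2}.
\]
Both limits diverge as $\delta\to0$.

\emph{Statement (iii).} Let $L(0)=Z$ be uniform on $\{-1,1\}$ and let $e_0=1/2$. Let $A(1)=A(0)$ with probability $1-\epsilon$, and let $Y^\ba=Z+\sigma N$. The true weights satisfy $W_{sw}=W_{psw}$, so $c_1=0$. In terms of empirical frequencies and cell means, the fitted SW and PSW means in arm $b$ are
\[
\sum_{u,z}\hat f[u\mid b]\hat f[z]\bar Y_{zub}\qquad\text{and}\qquad\sum_{u,z}\hat f[u\mid b]\hat f[z\mid u]\bar Y_{zub}.
\]
The $Z$ component cancels exactly from the SW contrast. In the PSW contrast it equals $\{1-2\epsilon+o_p(1)\}(\bar Z_{U=1}-\bar Z_{U=0})$. The noise components are uncorrelated with it and have a common asymptotic variance $C_\epsilon\sigma^2$. The variance ratio is therefore $1+4(1-2\epsilon)^2/(C_\epsilon\sigma^2)$, which diverges as $\sigma\to0$. \qed

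\subsection{Proof of Theorem \ref{th:bound}}\label{app:t2}
Differentiating (R1) and (R2) shows that every score is orthogonal to the functions (a) and (b). Its projection onto $\T$ lies in $\Sc$, so it is also orthogonal to (c).

Conversely, fix a mean-zero $h\perp\N_{m,s}$. We build a path with score $h$, and then correct it to satisfy the restrictions exactly without changing its score. Fix a small $\delta>0$. Constants $C$ do not depend on $\delta$ or $\tau$, and bounds are for all sufficiently small $|\tau|$.

\emph{Step 1: an uncorrected path.} Call a family $Z_\tau$ \emph{tame with derivative $z$} if
\[
|Z_\tau-1|\le C\delta,\qquad \frac{Z_\tau-1}{\tau}\to z\ \text{in }L^2,\qquad \frac{Z_\tau-1-\tau z}{\tau^2}\ \text{converges in }L^1.
\]
A product of two tame families is tame, and their derivatives add. Indeed, $(Z_\tau-1)(Z'_\tau-1)/\tau^2\to zz'$ in $L^1$. Also $(Z_\tau-1)(Z'_\tau-1)/\tau\to0$ in $L^2$, since $Z'_\tau-1$ is bounded and tends to zero in probability.

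Write $h=\sum_ih_i$ as a sum of martingale differences along the $2K+1$ coordinates of $O$. Multiply the conditional law of coordinate $i$ by $1+\tau h_{i,\tau}$, where
\[
h_{i,\tau}=h_iI(|\tau h_i|\le\delta)-\E[h_iI(|\tau h_i|\le\delta)\mid\text{earlier coordinates}].
\]
This factor is tame with derivative $h_i$, because $h_{i,\tau}\to h_i$ in $L^2$ and
\[
\E|h_{i,\tau}-h_i|\le\frac{2|\tau|}{\delta}\E[h_i^2I(|\tau h_i|>\delta)]=o(\tau).
\]
Under (T1), the treatment components of $h$ vanish. Under (T2), they sum to $\dot\alpha^TS$ for some vector $\dot\alpha$. In that case we use instead the treatment factors obtained by replacing $\alpha$ with $\alpha+\tau\dot\alpha$, which are also tame. The resulting law $P_\tau$ has a tame density $Z_\tau$ with derivative $h$. It is therefore a submodel with score $h$ that lies in the treatment model.

\emph{Step 2: the violation of (R1) is of second order.} Fix $\ba$, and put $F=F_\ba(P)$ and $\Pi_t=\prod_{k<t}\pi_k$. Restriction (R1) says that $\E^\ba[\Pi_t\mid Y]=p_{\ba,t}$ for $t\le s$. Let $Z_{t,\tau}$ be the product of the factors for all covariates, for $Y$, and for the treatments before time $t$. Then $F_{\ba,t}(P_\tau)$ has $F$-density
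\[
f_{t,\tau}(y)=\frac{\E^\ba[\Pi_tZ_{t,\tau}\mid Y=y]}{\E^\ba[\Pi_tZ_{t,\tau}]}.
\]
The map $Z\mapsto\E^\ba[\Pi_tZ\mid Y]/p_{\ba,t}$ preserves constants and is bounded from $L^r(P)$ to $L^r(F)$ for $r=1,2,\infty$. Hence $f_{t,\tau}$ is tame under $F$.

Its derivative $\dot f_t$ satisfies $\int\phi\dot f_t\,dF=\E[hD_{\ba,t}\phi]$ for all bounded $\phi$. As $h\perp\N_{m,s}$, we have $\dot f_t=\dot f_0$. Put $v_t=f_{t,\tau}-f_{0,\tau}$ and $v=\sum_{t=1}^s|v_t|$. It follows that
\begin{equation}\label{eq:v}
\int v_t\,dF=0,\qquad v\le C\delta,\qquad \|v\|_{L^2(F)}=o(\tau),\qquad v/\tau^2\ \text{converges in }L^1(F).
\end{equation}

\emph{Step 3: restoring (R1).} By (B2), $\Pi_0,\ldots,\Pi_s$ are linearly independent under $P^\ba$. To see this, note that $\Pi_{k+1}$ is not a function of $\bar L(k-1)$, whereas its predecessors are. The Gram matrix of the functions $\Pi^\tau_t/p^\tau_{\ba,t}$ in $L^2(P^\ba_\tau)$ thus has a nonsingular limit. Their dual basis $b_0,\ldots,b_s$ consists of functions of $\bar L(s-1)$ bounded by a constant $C_0$.

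On $\{\bar A=\ba\}$, replace the conditional law $q_\tau$ of $Y$ by
\begin{equation}\label{eq:fix}
q'_\tau(dy\mid\bar L)=\frac{q_\tau(dy\mid\bar L)+\{C_0v(y)-\sum_{t=1}^sb_tv_t(y)\}F(dy)}{1+C_0\int v\,dF}.
\end{equation}
The added measure is nonnegative, and \eqref{eq:v} shows that $q'_\tau$ has mass one. Make this change for every $\ba$ and call the resulting law $P'_\tau$. By the definition of the dual basis, for every $t\le s$,
\[
\frac{dF_{\ba,t}(P'_\tau)}{dF}=\frac{f_{0,\tau}+C_0v}{1+C_0\int v\,dF}.
\]
So (R1) holds exactly.

Under (T1) without (B2), apply the same correction to a maximal linearly independent subfamily of the $\Pi_t$ that contains $\Pi_0$. The $\Pi_t$ do not vary with $\tau$. The requirement that $\E^\ba[\Pi_t\mid Y]$ be constant is linear in $\Pi_t$, so the remaining restrictions follow.

We now check that the score is unchanged. Let $q$ be the conditional law of $Y$ under $P$. By (B1), on $\{\bar A=\ba\}$,
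\[
\frac{dP'_\tau}{dP}=\frac{Z_\tau+\tau^2k_\tau}{1+O(\tau^2)},\qquad 0\le k_\tau\le C\,\frac{v(Y)}{\tau^2}\,\frac{dF}{dq}(Y\mid\bar L).
\]
The upper bound converges in $L^1(P)$ by \eqref{eq:v}. Thus $k_\tau$ is uniformly integrable along every sequence $\tau\to0$. Since $Z_\tau\ge1/4$,
\[
\tau^{-2}\,\E\big(\sqrt{Z_\tau+\tau^2k_\tau}-\sqrt{Z_\tau}\big)^2\le\E\min(k_\tau,\tau^2k_\tau^2)\to0.
\]
So $P'_\tau$ has score $h$. The second moment of $Y$ converges, since $\int y^2v\,dF\to0$ by dominated convergence.

\emph{Step 4: restoring (R2).} By \eqref{eq:v} and Cauchy--Schwarz, Step 3 changes each $F_\ba y$ by $o(\tau)$. Also $h$ is orthogonal to the functions (b). Hence, under $P'_\tau$, the means of regimes that share their last $m$ entries differ by $o(\tau)$.

On $\{\bar A=\ba\}$, replace $Y$ by $1/|\tau|$ with probability $\lambda_\ba$, independently of the data. Choose $\lambda_\ba$ to raise $F_\ba y$ to the largest mean among the regimes with the same last $m$ entries. Then $\lambda_\ba=o(\tau^2)$. This preserves (R1) and enforces (R2). It moves the law by $o(\tau)$ in Hellinger distance and changes $\E Y^2$ by $o(1)$.

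We have obtained a submodel of $\M_{m,s}$ with score $h$. As $D_\theta$ is a gradient of $\theta$, its projection $\varphi_{m,s}$ onto these scores is the efficient influence function. This proves (i).

\emph{Statement (ii).} Under (B3), $P^\ba[Y\in\cdot\mid\bar L(s-1)]\ge\eta F$. The measure added in \eqref{eq:fix} is at most $C\delta F$. So for $P'_\tau$, all the densities in Lemma \ref{lem:open} lie within $C\delta/\eta$ of one. If $\delta$ is fixed small enough, that lemma provides potential outcomes satisfying (A1)--(A3) and (A7). Applying the independent replacement of Step 4 to each $Y^\ba$ preserves these assumptions. The final path therefore lies in $\M^*_{m,s}$.

\emph{Statement (iii).} Let $\mathsf K$ be the Markov kernel that, with probability $\eta$, replaces $Y$ by an independent draw from $F_{\bar A}(P)$. For $P'\ll P$,
\begin{equation}\label{eq:garble}
F_{\ba,t}(\mathsf KP')=(1-\eta)F_{\ba,t}(P')+\eta F_\ba(P).
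\end{equation}
Thus $\mathsf KP$ belongs to $\M_{m,s}$, satisfies (B1), and inherits (B2). If $P\in\M^*_{m,s}$, the same replacement applied to the potential outcomes gives (B3).

Take the path of Step 1 with $h=\varphi_{m,s}$; that step used none of (B1)--(B3). Markov kernels preserve differentiability in quadratic mean and do not increase Fisher information \cite{LY}. So $\mathsf KP_\tau$ has a score of variance at most $V_{m,s}(P)$. This path lies in the treatment model, and by \eqref{eq:garble} its score is orthogonal to $\N_{m,s}$ at $\mathsf KP$. The derivative of $\theta$ along it is $(1-\eta)V_{m,s}(P)$. Cauchy--Schwarz gives
\[
V_{m,s}(\mathsf KP)\ge(1-\eta)^2V_{m,s}(P).
\]
Under (T1) or (T2), take $P_\eta=\mathsf KP$.

Under (T3), first apply another kernel $\mathsf K'$. Choose distinct covariate values $l_{k,0}$ and $l_{k,1}$ for each $k$, such that $l_{0,0}$ and $l_{0,1}$ are not atoms of $L(0)$. With probability $\eta$, the kernel $\mathsf K'$ keeps $\bar A$ and redraws the other coordinates independently. It draws $Y$ from $F_{\bar A}(P)$, and sets $L(k)=l_{k,A(k)}$ with probability $2/3$ and $L(k)=l_{k,1-A(k)}$ otherwise.

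The two mixture components are distinguished by $L(0)$ and have the same law of $\bar A$. Hence \eqref{eq:garble} holds for $\mathsf K'$ too, and $\mathsf K'P\in\M^*_{m,s}$ if $P\in\M^*_{m,s}$. The new component has bounded weights and ensures (B2). With $P_\eta=\mathsf K\mathsf K'P$, the preceding argument gives $V_{m,s}(P_\eta)\ge(1-\eta)^4V_{m,s}(P)$.

Finally, $V_{m,s}$ is an infimum of variances over finite combinations of the generators (a)--(c). Each of these variances is continuous at $\eta=0$. Indeed, on the original component the weights are unchanged and $Q_k$ becomes $(1-\eta)Q_k+\eta F_\ba\phi$, while the redrawn observations contribute $O(\eta)$. Thus $\limsup_{\eta\to0}V_{m,s}(P_\eta)\le V_{m,s}(P)$. \qed

\subsection{Proof of Theorem \ref{th:est}}\label{app:t3}
\emph{Influence functions of the contrasts.} Put $\xi=w_{\ba,t}\{\phi(Y)-F_{\ba,t}\phi\}/p_{\ba,t}$. Summation by parts in \eqref{eq:D} gives
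\begin{equation}\label{eq:xi}
\xi=D_{\ba,t}\phi+\zeta,\qquad \zeta=\frac1{p_{\ba,t}}\sum_{k=t}^{K-1}(w^{k+1}_{\ba,t}-w^k_{\ba,t})(Q_k-F_{\ba,t}\phi)\in\T_{\ge t},
\end{equation}
and $D_{\ba,t}\phi\perp\T_{\ge t}$. Under (T2), differentiating the weight in $\xi$ with respect to $\alpha$ and taking expectations gives $-\E[\zeta S^T]$. So under (T1) or (T2), the influence function of $\hat F_{\ba,t}\phi$ is
\[
\xi-\operatorname{proj}_\Sc\zeta=D_{\ba,t}\phi+(\zeta-\operatorname{proj}_\Sc\zeta).
\]
Under (T2), $\operatorname{proj}_\Sc\zeta=\E[\xi S_{\ge t}^T]\E[SS^T]^{-1}S$, where $S_{\ge t}=\sum_{k\ge t}\{A(k)-e_k\}x_k$. Its plug-in estimate therefore needs no $Q_k$. A contrast of type (c) has influence function $g-\operatorname{proj}_\Sc g$, with $g=\{A(k)-e_k\}I(H_k\le r)$. Under (T3), the influence function of $\hat F_{\ba,t}\phi$ is $D_{\ba,t}\phi$.

Indicators of rational orthants span a dense subspace of $L^2$. The map $\phi\mapsto D_{\ba,t}\phi$ is bounded on $L^2(F_\ba)$. Consequently, $D_1,D_2,\ldots$ have closed span $\N_{m,s}$, and $D_0\in D_\theta+\N_{m,s}$. Also $\sup_j\E D_j^4<\infty$.

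\emph{Uniform expansions.} Let $d_j$ be the population value of $\hat d_j$. We claim that for some $0<\gamma<1/2$, whether or not (R1) and (R2) hold,
\begin{equation}\label{eq:unif}
\max_{0\le j\le J}|\hat d_j-d_j-\Pn D_j|=O_p(n^{-1/2-\gamma}),\qquad \max_{0\le j\le J}\Pn(\hat D_j-D_j)^2=O_p(n^{-2\gamma}).
\end{equation}

Under (T1) or (T2), the averaged functions and their first two $\alpha$-derivatives are locally bounded by $C(1+|Y|)$, uniformly in $j$. Chebyshev's inequality and a union bound show that their empirical means have errors $O_p(\sqrt{J/n})$ simultaneously. Under (T2), $\hat\alpha-\alpha=\E[SS^T]^{-1}\Pn S+O_p(1/n)$. Taylor expansion then bounds both maxima in \eqref{eq:unif} by $O_p(J/n)$.

Under (T3), condition on the training folds. Summation by parts gives the familiar remainder \cite{RRB}
\[
\E[\hat\psi_{\ba,t}\phi-\psi_{\ba,t}\phi]=\sum_{k=t}^{K-1}\E\big[\hat w^k_{\ba,t}(1-\pi_k/\hat\pi_k)(\hat Q_k-Q_k)\big],
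\]
where $\pi_k$ and $\hat\pi_k$ are evaluated at $a(k)$. By (B4), this is uniformly $O_p(n^{-\gamma_1-\gamma_2})$. H\"older's inequality and $\E Y^4<\infty$ give
\[
\|\hat\psi_{\ba,t}\phi-\psi_{\ba,t}\phi\|_2\le C\sum_k\big(\|\hat Q_k-Q_k\|_2+\|\hat e_k-e_k\|_2^{1/2}\big).
\]
Conditional Chebyshev and Markov inequalities now yield \eqref{eq:unif}, since the union bound costs only a power of $J=n^{o(1)}$.

\emph{Statement (i).} Write $\mathbf D=(D_1,\ldots,D_J)^T$. Let $\beta_n$ minimize $\E(D_0-\beta^T\mathbf D)^2+|\beta|^2/J$. Comparison with $\beta=0$ gives $|\beta_n|=O(\sqrt J)$. Comparison with each fixed, finitely supported $\beta$ shows that the minimum tends to $V_{m,s}$. Since
\[
\E(D_0-\beta_n^T\mathbf D)^2=V_{m,s}+\E(D_0-\beta_n^T\mathbf D-\varphi_{m,s})^2,
\]
we have $D_0-\beta_n^T\mathbf D\to\varphi_{m,s}$ in $L^2(P)$.

By \eqref{eq:unif} and the fourth-moment bound, $\max_{j,l\le J}|\Pn\hat D_j\hat D_l-\E D_jD_l|=O_p(n^{-\gamma})$. The matrix in the normal equations for $\hat\beta$ has an inverse of norm at most $J$. Hence $|\hat\beta-\beta_n|=O_p(J^3n^{-\gamma})$.

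On $\M_{m,s}$ we have $d_0=\theta$ and $d_j=0$ for $j\ge1$. Also $|\Pn\mathbf D|=O_p(\sqrt{J/n})$. Therefore
\[
\sqrt n(\hat\theta_{m,s}-\theta)=\sqrt n\,\Pn(D_0-\beta_n^T\mathbf D)+O_p(J^4n^{-\gamma})=\sqrt n\,\Pn\varphi_{m,s}+o_p(1).
\]
The same bounds give $\hat V_{m,s}\to_pV_{m,s}$. Regularity follows from Le Cam's third lemma, because $\varphi_{m,s}$ is a gradient of $\theta$ on $\M_{m,s}$.

\emph{Statement (ii).} Take $t=0$ for SW, and $t=K-m\le s$ for RSW and PSW. The numerator of each weight is constant on $\{\bar A=\ba\}$. So the weighted mean in arm $b$ is a convex combination, over $u$, of the normalized weighted means $\hat F_{(u,b),t}y$. The coefficients converge to constants $\omega_{u,b}$.

By (R1) and (R2), all these means have the same limit $\mu_b$. Estimating the coefficients therefore has no first-order effect. Put
\[
D_w=\sum_u\omega_{u,1_m}D_{(u,1_m),t}y-\sum_u\omega_{u,0_m}D_{(u,0_m),t}y.
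\]
Then $D_w-D_\theta$ lies in the closed span of (a) and (b). Hence $V_{m,s}\le\E D_w^2$ under every treatment model.

With known weights, \eqref{eq:xi} shows that the influence function of $\hat\theta_w$ is $D_w$ plus an orthogonal element of $\T_{\ge t}$. So $\E D_w^2\le\av_w$. With weights fitted under (T2), its influence function lies in $D_w+(\T\ominus\Sc)\subseteq D_\theta+\N_{m,s}$, and again has variance at least $V_{m,s}$. \qed

\subsection{Proofs of Corollaries \ref{cor:sel} and \ref{cor:form}}\label{app:cor}
For Corollary \ref{cor:sel}, \eqref{eq:unif} shows that all contrasts used in the selection have errors $O_p(\sqrt{J/n})=o_p(n^{-1/4})$, uniformly. A false restriction has a fixed contrast with a nonzero limit, and that contrast is eventually included. There are finitely many pairs $(m,s)$, so the selection is consistent and Theorem \ref{th:est} applies. If $P\in\M_{m,s}$, then $m\ge m_0$ and $s\le s_0$. This gives $\N_{m,s}\subseteq\N_{m_0,s_0}$ and $V_{m_0,s_0}\le V_{m,s}$.

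For Corollary \ref{cor:form}, every $Q_k$ with $k<K$ is constant. Thus $D_{\ba,t}\phi=w_{\ba,t}\{\phi(Y)-F_\ba\phi\}/p_{\ba,t}$ is orthogonal to $\T$, and the generators (c) can be ignored. It remains to minimize the variance of
\[
\sum_\ba\sum_{t=0}^s\frac{w_{\ba,t}}{p_{\ba,t}}\,\phi_{\ba,t}(Y)
\]
over centered $\phi_{\ba,t}\in L^2(F_\ba)$ with $\sum_t\phi_{\ba,t}(y)=\omega_\ba(y-F_\ba y)$. Here $\sum_u\omega_{(u,b)}$ must equal $1$ for $b=1_m$, $-1$ for $b=0_m$, and $0$ otherwise.

Terms for different $\ba$ have disjoint supports. Among elements of the span of the $w_{\ba,t}$ with mean one, the smallest second moment is $1/\iota_\ba$. Minimizing separately for each $y$ therefore gives $\sum_\ba\omega_\ba^2\sigma_\ba^2/\iota_\ba$. Minimizing this over the $\omega_\ba$ gives the stated formula. \qed

\end{document}
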